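\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\begin{document}

\title{All relevant and marginal coupling eigenvalues for period doubling in coupled area-preserving maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the relevant and marginal coupling eigenvalues of the period-doubling operator at the zero-coupling fixed map of $N$ coupled area-preserving maps. Starting from a published enclosure of the two-dimensional fixed map, we prove that for every $N\ge2$ and all analytic reversible couplings there are exactly two relevant coupling eigenvalues, $-4.47<\delta_2<-4.35$ and $1.71<\delta_3<1.98$. They had been known only from approximate renormalization and from numerical work [S.-Y. Kim, chao-dyn/9411013]. For $N\ge3$ we find new three-body couplings which are exactly marginal at linear order. We also prove that the transverse stability index is governed by a universal function of two variables. This yields two-term scaling laws with error bounds.
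\end{abstract}

\maketitle

Period-doubling cascades of area-preserving maps have universal scaling factors of their own \cite{Collet,Greene}. For a single map the renormalization explanation is a theorem. Eckmann, Koch and Wittwer gave a computer-assisted proof that the doubling operator has a hyperbolic fixed point \cite{EKW}. Sharper bounds, and rigidity of the invariant Cantor set, were obtained later \cite{Gai,GJ,GJM}.

Much less is established for coupled maps. Numerical studies of two symmetrically coupled maps revealed infinitely many critical points, one of which lies at zero coupling \cite{MH,KH}. For that point a truncated renormalization by Mao and Greene \cite{MG} gave two relevant coupling eigenvalues (CE's), $-4.4510$ and $1.8762$, and they attributed the second to the truncation. Kim \cite{Kim} showed numerically that it is present. By fitting two-term scaling laws he obtained $\delta_2=-4.403\,897\,805$ and $\delta_3=1.850\,535$. Numerical studies of three or more maps \cite{Mao,Kim2} found the same leading scaling at zero coupling.

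To our knowledge, neither the existence of these CE's nor the two-term laws have been proved. Moreover the numerical method cannot show that the list of CE's is complete. It uses the stability of in-phase orbits, and so it does not see couplings of second or higher order in the differences between the maps.

In this report we settle these questions for any number of maps. Theorem 1 gives all CE's of modulus greater than $0.91$, with their multiplicities. Besides $\delta_2$ and $\delta_3$ it exhibits marginal three-body couplings. Theorem 2 gives the scaling form of the stability index, and with it the two-term laws. The only computer-assisted input is the enclosure of the two-dimensional fixed map in Ref.~\cite{Gai}. All other numerical inequalities are arithmetic on the entries of Table~\ref{t1}. Our first step, an expansion about the in-phase plane, extends the reduction used for coupled one-dimensional maps \cite{Kuz,KK}.

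Consider the reversible map $(x,-\mathbf s(y,x))\mapsto(y,\mathbf s(x,y))$, where $x,y\in\mathbb R^N$ and $\mathbf s=(s^1,\dots,s^N)$. Its orbits obey
\begin{equation}
\mathbf s(x(t-1),x(t))+\mathbf s(x(t+1),x(t))=0 .
\end{equation}
The two coupled H\'enon maps of Ref.~\cite{Kim} correspond to
\begin{equation}
s^i=x_i-\tfrac12[f(y_i)+g(y_i,y_j)],\qquad j\ne i,\qquad g(y,y)=0. \label{henon}
\end{equation}
The doubling operator of Ref.~\cite{EKW} makes sense for every $N$:
\begin{equation}
\R\mathbf s(x,y)=\mu^{-1}\mathbf s(z,\lambda y),\qquad
\mathbf s(\lambda x,z)+\mathbf s(\lambda y,z)=0 . \label{R}
\end{equation}
The second equation defines the midpoint $z(x,y)$.

For $N=1$ we denote partial derivatives by subscripts and put $\|\sum c_{ij}x^iy^j\|_{1.75}=\sum|c_{ij}|1.75^{i+j}$. Reference \cite{Gai} (Theorem 1, the remark after the main theorem, and the table in Sec.~5) provides a real fixed point $s=\R s$, normalized by $s(0,0)=1$, with the following properties.

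(i) $s_1(x,y)=s_1(y,x)$. The midpoint $z$ is symmetric and holomorphic for $|x|,|y|<1.75$, with $z(0,1)=1$. Also $-0.24889\le\lambda\le-0.24887$.

(ii) $s$ lies within $0.003686$ of an explicit polynomial. Dropping the terms of degree $\ge4$ in $x$ from that polynomial costs at most $0.00382$, and rounding the rest costs at most $0.00007$. Hence, with $P$ as in Table~\ref{t1},
\begin{equation}
s=P+\Delta,\qquad\|\Delta\|_{1.75}\le0.0076 . \label{ball}
\end{equation}

(iii) When $\lambda$ and $\mu$ are determined by normalization conditions, $\R$ is analytic near $s$. Apart from $\delta_1=8.72\ldots$ and $1/\lambda$, the spectrum of its derivative lies in the disk of radius $|\lambda|<1/4$.

The zero-coupling fixed map is $s^i=s(p_i)$, where $p_i=(x_i,y_i)$. A \emph{coupling} is a holomorphic perturbation $\dot{\mathbf s}$ that vanishes on the in-phase set $p_1=\dots=p_N$. It leaves the in-phase dynamics unchanged, and hence also $\lambda$ and $\mu$. We do not require it to be symplectic or symmetric. Put
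\begin{equation}
\phi_0(x,y)=(\lambda x,z),\qquad\phi_1(x,y)=(\lambda y,z),\qquad\sigma(x,y)=(y,x),
\end{equation}
and let these maps act on each $p_i$ separately. Linearizing Eq.~(\ref{R}), and using the $y$ derivative of the midpoint equation together with (i), we get
\[
\dot s^i\mapsto\mu^{-1}\dot s^i(z,\lambda y)+(\lambda\mu)^{-1}z_2(p_i)\,[\dot s^i(\lambda x,z)+\dot s^i(\lambda y,z)] .
\]
In terms of the $\sigma$-invariant one-form $\omega^i=\dot s^i(y,x)\,dx_i+\dot s^i(x,y)\,dy_i$, this is $\omega^i\mapsto L\omega^i$, where
\begin{equation}
L=(\lambda\mu)^{-1}(\phi_0^*+\phi_1^*) \label{L}
\end{equation}
and the asterisk denotes pullback.

Let $w=2/3$ and $\D=\{|x|<1,\ |y-1|<w\}$. We take couplings to be holomorphic on $\D^N\cup\sigma\D^N$. Lemma 2 below shows that $\phi_0$ and $\phi_1$ map a neighborhood of $\overline\D$ into a compact subset of $\D$. So for any form $\omega$ on $\D^N$, the form $L\omega$ extends $\sigma$-invariantly to $\D^N\cup\sigma\D^N$. The nonzero eigenvalues may therefore be computed on $\D^N$, with no symmetry imposed. These eigenvalues are the CE's.

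\medskip\noindent\textbf{Theorem 1.} \emph{There are real numbers}
\begin{equation}
-4.47<\delta_2<-4.35,\qquad1.71<\delta_3<1.98 \label{encl}
\end{equation}
\emph{such that, for every $N\ge2$, the CE's of modulus greater than $0.91$ are exactly $\delta_2$, $\delta_3$ and $1$. All three are semisimple. Each of $\delta_2,\delta_3$ has multiplicity $N(N-1)$. The eigenspace of $1$ is the direct sum of $2N(N-1)$ directions generated by linear coordinate changes and $3\binom N3$ three-body directions.}

\emph{For couplings invariant under all permutations of the maps, $\delta_2$ and $\delta_3$ are simple. There is then no three-body direction for $N=2$, and exactly one for $N\ge3$.}
\medskip

We first study $L$ on fields of quadratic and cubic forms over $\D$. Write $v=y-1$ and $o=(0,1)$, and let $(\xi,\eta)$ be a tangent vector. For series in these four variables we use the submultiplicative norm
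\[
\Big\|\sum c_{ijab}\,x^iv^j\xi^a\eta^b\Big\|=\sum|c_{ijab}|\,w^{j+b}.
\]
Let $\B_k$ be the Banach space of such series of degree $k$ in $(\xi,\eta)$. Put
\[
\kappa=\lambda/\mu,\qquad z=1+\mu\zeta,\qquad\theta=d\zeta=U\xi+V\eta,\qquad\theta_0=\xi+\eta .
\]
Then Eq.~(\ref{L}) reads
\begin{equation}
(LQ)(x,v;\xi,\eta)=(\lambda\mu)^{-1}[Q(\lambda x,\mu\zeta;\lambda\xi,\mu\theta)+Q(\lambda y,\mu\zeta;\lambda\eta,\mu\theta)] . \label{LQ}
\end{equation}
By (i) there is a symmetric action $A(x,y)$ with $A_2=s$. Its $k$th derivative $D^kA$ belongs to $\B_k$.

\medskip\noindent\textbf{Lemma 1.} \emph{$L\,D^2A=D^2A$ and $L\,D^3A=D^3A$.}

\noindent\emph{Proof.} Equation (\ref{R}) says that $\lambda\mu A(x,y)$ equals, up to a constant, the critical value of $A(\lambda x,Z)+A(\lambda y,Z)$ at $Z=z(x,y)$. Move $(x,y)$ along a straight line with parameter $\tau$, and replace $z$ by its linear approximation. This changes $Z$ by $O(\tau^2)$, and so it changes the value by $O(\tau^4)$. Both terms are now values of $A$ along straight lines. Comparing the coefficients of $\tau^2$ and $\tau^3$ gives the result. (This is the familiar $2n+1$ rule of variational perturbation theory.) $\square$
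\medskip

On $\B_2$ let $\chi(Q)$ be the coefficient of $x\xi^2$, and put
\[
h=x\xi^2+v\eta^2,\qquad K=0.107\,\xi^2+1.104\,\xi\eta+1.135\,\eta^2,\qquad\varepsilon=0.226 .
\]

\medskip\noindent\textbf{Lemma 2.}

(a) \emph{$-4.103<\kappa<-4.045$. Hence $0.0606<\mu<0.06154$ and $|\lambda\mu|^{-1}<66.3$.}

(b) \emph{$\tilde\theta=\theta-\theta_0$ and $\tilde\zeta=\zeta-x-v$ have norm at most $\varepsilon$.}

(c) \emph{$U_0=U(o)\in(0.986,1)$, $V(o)=1$, and $U_1=\partial_xU(o)\in(-0.052,0)$.}

(d) \emph{$H=D^2A/\chi(D^2A)$ equals $K+h+H'$ with $\|H'\|\le0.14$. The three coefficients of $H'(o)$ are less than $0.01$ in modulus.}

\noindent\emph{Proof.} We bound derivatives of $\Delta$ monomial by monomial, using Eq.~(\ref{ball}). A first derivative with respect to an argument of norm $r$ is at most $0.0076\max_i ir^{i-1}/1.75^i$. This is less than $0.00435$ for $r\le0.6$, less than $0.00497$ for $r\le1$, and less than $0.0344$ for $r=5/3$.

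Differentiating $s=\R s$ in $x$, and using the symmetry of $s_1$ and $z$, gives
\begin{equation}
U\cdot(s_1\circ\phi_1)=s_1=V\cdot(s_1\circ\phi_0). \label{UV}
\end{equation}
Since $\phi_0(o)=o$, we have $V(o)=1$. The $y$ derivative of the midpoint equation at $o$ then gives
\[
\kappa=-\frac{s_2(0,1)+s_2(\lambda,1)}{s_1(\lambda,1)}=-\frac{4.01784\pm0.00995}{0.98626\pm0.00436},
\]
which proves (a).

For (b), suppose first that $\|z-1\|\le0.12$. We have $\|\lambda x\|<0.25$ and $\|\lambda y\|<0.415$. With $s_o=-0.973954$, Table~\ref{t1} gives
\begin{align*}
\|s_1-s_o\|&\le0.09473+0.00497=0.0997,\\
\|s_1\circ\phi_1-s_o\|&\le0.02725+0.00435=0.0316,\\
\|s_1\circ\phi_0-s_o\|&\le0.01861+0.00435<0.0230 .
\end{align*}
By Eq.~(\ref{UV}), $\|U-1\|\le0.1313/0.9423<0.1394$ and $\|V-1\|\le0.1227/0.9509<0.1291$. Thus $\|\tilde\theta\|<\varepsilon$. Since $\tilde\zeta(o)=0$, also $\|\tilde\zeta\|\le\|d\tilde\zeta\|=\|\tilde\theta\|$. It follows that $\|z-1\|\le\mu(1+w+\varepsilon)<0.117$.

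The same implication holds when the radii $1$ and $w$ of $x$ and $v$ are multiplied by any $\tau\le1$. The norm of $z-1$ is continuous in $\tau$ and vanishes at $\tau=0$. So it never reaches $0.12$, and (b) follows.

For (c), Eq.~(\ref{UV}) gives
\[
1-U_0=\frac{s_1(\lambda,1)-s_1(0,1)}{s_1(\lambda,1)},\qquad
U_1=\frac{s_{11}(0,1)-\mu U_0^2s_{12}(\lambda,1)}{s_1(\lambda,1)} .
\]
The first numerator is $-0.01231\pm0.00124$, while $s_{11}(0,1)=0.0484\pm0.0050$ and $s_{12}(\lambda,1)=0.0515\pm0.0029$.

For (d), note that $A_{11}=s_2(y,x)$, $A_{12}=s_1$ and $A_{22}=s_2$. Adding the contributions of $P$ and $\Delta$, we find
\begin{align*}
\|A_{11}+0.1896+1.765x\|&\le0.0446+0.0050,\\
\|A_{12}+0.974\|&\le0.0948+0.0050,\\
\|A_{22}+2.003+1.765v\|&\le0.0640+0.0344 .
\end{align*}
Hence $\|D^2A+1.765(K+h)\|\le0.23$. Since $\chi(D^2A)=-1.765\pm0.005$ and $\|K+h\|<2.65$, we get $\|H'\|\le(0.23+0.005\times2.65)/1.76<0.14$. At $o$ the coefficients of $D^2A$ are $-0.1896\pm0.0044$, $-1.9479\pm0.0087$ and $-2.0027\pm0.0051$, which gives the last claim. $\square$

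\medskip\noindent\textbf{Lemma 3.} \emph{$L$ is compact on $\B_2$ and on $\B_3$. On $\B_2$ its spectrum consists of simple eigenvalues $\delta_2$, $\delta_3$ and $1$, with $\delta_2,\delta_3$ as in Eq.~(\ref{encl}), and a part in $|\nu|\le0.91$. On $\B_3$ it consists of the simple eigenvalue $1$ and a part in $|\nu|\le0.73$.}

\noindent\emph{Proof.} Put $\ell=0.249$ and $\ell'=0.175>\mu(1+w+\varepsilon)/w$. The first substitution in Eq.~(\ref{LQ}) multiplies the norm of each variable by at most $\ell$. The second multiplies that of $x$ by at most $0.415$, and those of $v,\xi,\eta$ by at most $\ell'$. So a monomial $e$ of total degree $\ge4$ in $\B_2$ or $\B_3$ satisfies
\begin{equation}
\|Le\|\le66.3\,(\ell^4+0.415^2\ell'^2)\,\|e\|<0.61\,\|e\| . \label{high}
\end{equation}
The ratio $\|Le\|/\|e\|$ tends to zero as the degree grows, so $L$ is compact.

The monomials of degree three, other than $x\xi^2$ and $\xi^3$, are listed in Table~\ref{t2}. On $\B_3$ the letter $h$ stands for $\xi^3+\eta^3$. Each image has the form
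\[
Le=b\,(C+h+X),
\]
where $b$ is a number, $C$ is a constant quadratic form or zero, and $X$ collects the remaining terms. The table gives a bound on $\|X\|$. It follows from Lemma 2(b) and the inequalities $(1+w+\varepsilon)^2-(1+w)^2<0.805$ and $(1+w+\varepsilon)^3-(1+w)^3<2.151$.

\emph{Cubic forms.} Here let $\chi(Q)$ be the coefficient of $\xi^3$ at $o$. Then $\chi(D^3A)=\chi(D^2A)\ne0$, and we write $H=D^3A/\chi(D^3A)=h+H'$. The projection $\pi_0Q=Q-\chi(Q)h$ does not increase the norm. By Table~\ref{t2} and Eq.~(\ref{high}), $\pi_0L$ has norm at most $0.66$ on $\ker\chi$. Since $L\xi^3$ is a multiple of $h$, we also have $\|\pi_0Lh\|=\|\pi_0L\eta^3\|\le0.17$. Lemma 1 gives $H'=\pi_0Lh+\pi_0LH'$, whence $\|H'\|\le0.5$.

Now let $\pi Q=Q-\chi(Q)H$. Then $\|\pi h\|\le0.5$ and $\|\pi\xi^3\|=\|\eta^3+H'\|<1$, so $\pi$ does not increase the norm either. The last column of Table~\ref{t2} and Eq.~(\ref{high}) show that $\|\pi L\|\le0.73$ on $\ker\chi$. This operator represents $L$ on $\B_3/\mathbb CH$, which proves the claim for $\B_3$.

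\emph{Quadratic forms.} Again let $\pi Q=Q-\chi(Q)H$, so that $\pi L$ on $\ker\chi$ represents $L$ on $\B_2/\mathbb CH$. On constant forms
\[
L\xi^2=\kappa(\xi^2+\eta^2),\qquad L(\xi\eta)=\theta\theta_0,\qquad L\eta^2=2\theta^2/\kappa .
\]
If $\theta$ is replaced by $\theta_0$, this becomes a $3\times3$ matrix. Its eigenvalues are $\nu_0=0$ and the roots $\nu_\pm$ of
\begin{equation}
\nu^2-(\kappa+2+2/\kappa)\,\nu+2\kappa=0, \label{quad}
\end{equation}
which satisfy $1.845<\nu_+<1.849$ and $-4.440<\nu_-<-4.384$. Its eigenvectors are
\[
f_\pm=\xi^2+(2-\nu_\mp)\,\xi\eta+\eta^2,\qquad f_0=\eta^2-(2/\kappa)\,\xi\eta .
\]
For the true operator,
\[
Lf_j=\nu_jf_j+E_j,\qquad E_j=\tilde\theta\,[\gamma_j\theta_0+(2/\kappa)\tilde\theta],
\]
with $\gamma_\pm=2-\nu_\mp+4/\kappa$ and $\gamma_0=2/\kappa$. We have $|\gamma_+|<5.47$, $|\gamma_-|<0.84$ and $|\gamma_0|<0.495$. Therefore
\begin{equation}
\|E_+\|<2.09,\qquad\|E_-\|<0.35,\qquad\|E_0\|<0.212 . \label{E}
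\end{equation}

Let $c_+,c_-,c_0$ be the coordinates of a constant form in the basis $f_+,f_-,f_0$. For $a_1\xi^2+a_2\xi\eta+a_3\eta^2$ they are
\[
c_+=\frac{(\kappa-\nu_-)a_1+a_2+2a_3/\kappa}{\nu_+-\nu_-},\qquad c_-=a_1-c_+,\qquad c_0=a_3-a_1 .
\]
The coefficients of $a_1,a_2,a_3$ in $c_+$ lie in $(0.053,0.055)$, $(0.1590,0.1606)$ and $(-0.0794,-0.0775)$, respectively.

We give $\ker\chi$ a new weighted $\ell^1$ norm. The basis vectors $f_+,f_-,f_0$ get the weights $2.5$, $0.125$, $0.235$, and the nonconstant monomials keep their weights. For any $Q\in\B_2$ let $\tn Q$ be the new norm of $\pi Q$. Then
\[
\tn{\xi^2}<0.5,\qquad\tn{\xi\eta}<0.43,\qquad\tn{\eta^2}<0.4435<w^2,
\]
\[
\tn K<0.49,\qquad\tn{\theta_0\eta-K}<0.05,\qquad\tn{\theta_0^2-K}<0.84 .
\]
Also $\tn{x\xi^2}=\tn{K+v\eta^2+H'}<0.93$. Hence $\tn Q\le\|Q\|$ for every $Q$.

Since $\pi h=-K-H'$, we have $\tn{C+h}\le\tn{C-K}+0.14$. This gives the last column of Table~\ref{t2}. Write $\pi L=L_d+L'$, where $L_d$ is diagonal, with entry $\nu_\pm$ on $f_\pm$ and zero on all other basis vectors. By Table~\ref{t2} and Eqs.~(\ref{high}) and (\ref{E}), a unit basis vector $e$ satisfies $\tn{L'e}\le R_e$, where
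\begin{equation}
R_{f_+}=0.836,\qquad R_{f_-}=2.8,\qquad R_e=0.91\ \text{ otherwise}. \label{radii}
\end{equation}

We now apply Gershgorin's argument. If $\nu$ lies outside the three disks with centers $\nu_+,\nu_-,0$ and these radii, then $L'(\nu-L_d)^{-1}$ has norm less than one. So $\nu$ is not in the spectrum of $L_d+\tau L'$ for any $\tau\in[0,1]$. The disks are disjoint, and the ranks of the spectral projections do not depend on $\tau$. Hence the disks about $\nu_+$ and $\nu_-$ each contain exactly one eigenvalue, which is simple and therefore real. We call them $\delta_3$ and $\delta_2$. The rest of the spectrum of $\pi L$ lies in $|\nu|\le0.91$. The disk about $\nu_+$ does not contain $1$, so $1$ is a simple eigenvalue of $L$.

\emph{The enclosures.} Let $c_\pm(Q)$ denote the $f_\pm$ coordinate of $\pi Q$. Then
\[
c_\pm(Q)=c_\pm(Q(o))-k_\pm\chi(Q),\qquad k_\pm=c_\pm(H(o)),
\]
and Lemma 2(d) gives $0<k_+<0.1$ and $|k_-|<0.028$. Table~\ref{t3} lists all nonconstant basis monomials for which $(Le)(o)$ or $\chi(Le)$ is nonzero, with the resulting bounds. For the constant forms, with $u=1-U_0\in(0,0.014)$,
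\[
E_j(o)=-u\gamma_j\,\xi\theta_0+(2/\kappa)u^2\xi^2,\qquad\chi(E_j)=U_1(\gamma_j-4u/\kappa).
\]
The two terms of $c_+(E_j)$ proportional to $\gamma_j$ have opposite signs. Thus
\[
|c_+(E_j)|\le0.0052|\gamma_j|+0.0001,\qquad|c_-(E_j)|\le0.0125|\gamma_j|+0.0002 .
\]
In particular $|c_+(E_+)|<0.029$, $|c_-(E_+)|<0.07$ and $|c_-(E_-)|<0.011$. For every unit basis vector $e$ we obtain
\begin{equation}
|c_+(L'e)|\le0.042,\qquad|c_-(L'e)|\le0.103 . \label{rows}
\end{equation}

Raise the weight of $f_+$ from $2.5$ to $21$. Its disk shrinks to radius $0.029+2.09/21<0.129$. The other radii grow by at most $18.5\times0.042<0.78$, so the small disk is disjoint from the other two. Hence it contains $\delta_3$.

Alternatively, raise the weight of $f_-$ to $21$. Its disk shrinks to radius $0.011+0.35/21<0.028$, and the other radii grow by less than $2.2$. The small disk is again isolated, and it contains $\delta_2$. This proves Eq.~(\ref{encl}). $\square$
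\medskip

With the value $\kappa\simeq-4.0726$ of Ref.~\cite{EKW}, the roots of Eq.~(\ref{quad}) are $-4.410$ and $1.847$. Thus the ratio of the two orbital scaling factors already fixes both CE's approximately.

\medskip\noindent\emph{Proof of Theorem 1.} The forms $\omega^i$ transform independently, so fix $i$. Put $M=N-1$ and $d_j=p_j-p_i$. Let $I_m$ be the space of holomorphic forms $\omega^i$ on $\D^N$ whose coefficients vanish to order $m$ on the in-phase set. The couplings form $I_1$.

Each $I_m$ is invariant under $L$. By Montel's theorem $L$ is compact on these spaces and on their quotients. So the algebraic multiplicity of a nonzero eigenvalue on $I_1$ is the sum of those on $I_1/I_2$, $I_2/I_3$ and $I_3$. The corresponding generalized eigenvectors are holomorphic near the closure of the domain, so all the norms that we use are finite for them.

In the norm $\max(|\xi|,|\eta|/w)$, the maps $\phi_0$ and $\phi_1$ have Lipschitz constants at most $\ell$ and $\ell'$ on $\D$. On $I_3$ consider the supremum of $|\omega^i|/\max_j|d_j|^3$. The operator $L$ multiplies it by at most $66.3(\ell^4+\ell'^4)<0.32$. So $I_3$ contributes no eigenvalue of larger modulus.

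To leading order the $d_j$ transform as tangent vectors at $p_i$. Let $W$ be the cotangent plane. Then $I_m/I_{m+1}$ is the space of holomorphic fields on $\D$ with values in $W\otimes{\rm Sym}^m(W\otimes\mathbb C^M)$, and $L$ acts on it by Eq.~(\ref{L}). This space splits under $GL(W)$ as follows:

for $m=1$, into $M$ copies of ${\rm Sym}^2W$ and $M$ copies of $\Lambda^2W$;

for $m=2$, into $M(M+1)/2$ copies of ${\rm Sym}^3W$ and copies of $W\otimes\Lambda^2W$.

By Eq.~(\ref{UV}), the area form $s_1\,dx\wedge dy$ is multiplied by $\lambda\mu$ under $\phi_0^*$ and by $-\lambda\mu$ under $\phi_1^*$. After dividing by this form, $L$ acts on the $\Lambda^2W$ and $W\otimes\Lambda^2W$ parts as $\phi_0^*-\phi_1^*$, on functions and on one-forms respectively. This operator annihilates constant functions. It multiplies the Lipschitz constant of a function, and the supremum of a one-form, by at most $\ell+\ell'<0.43$. So these parts contribute no eigenvalue of modulus greater than $0.43$.

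The symmetric parts are described by Lemma 3. Therefore $\delta_2$ and $\delta_3$ each have multiplicity $M$, and $1$ has multiplicity $M+M(M+1)/2$. The generalized eigenspaces of $\delta_2$ and $\delta_3$ inject into $I_1/I_2$, so these eigenvalues are semisimple. In the same way the eigenvalue $1$ is semisimple on $I_2$. There it has one eigenvector with leading term $D^3A(p_i)[\,\cdot\,,d_j,d_k]$ for each unordered pair $j,k\ne i$, where $j=k$ is allowed.

For invertible matrices $G_1,G_2$, the function $G_2\mathbf s(G_1x,G_1y)$ is a fixed point whenever $\mathbf s$ is. It describes the same map in linearly changed coordinates. Infinitesimal changes with zero row sums give two marginal couplings for each $j\ne i$:
\[
\dot s^i=s_1(p_i)(x_j-x_i)+s_2(p_i)(y_j-y_i),\qquad\dot s^i=s(p_j)-s(p_i).
\]
Both have the leading term $D^2A[\,\cdot\,,d_j]$. They account for the eigenvalue $1$ of $I_1/I_2$, so $1$ is semisimple on $I_1$. Their difference has the leading term $\frac12D^3A[\,\cdot\,,d_j,d_j]$. What remains are the $\binom M2$ eigenvectors with $j\ne k$, which involve three maps. Summing over $i$ gives the stated multiplicities.

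A coupling invariant under all permutations is determined by $\omega^1$, which must be invariant under permutations of the other $M$ indices. The invariant combinations of the $d_j$ form a line. So do those of the products $d_jd_k$ with $j\ne k$, provided $M\ge2$. This proves the last statement. $\square$
\medskip

Coordinate changes generated by monomial vector fields have the eigenvalues $\lambda^{a-1}\mu^b$ and $\lambda^a\mu^{b-1}$, with $a,b\ge0$ \cite{Collet,GJ}. Neither $\delta_2$ nor $\delta_3$ is of this form. Since $|\lambda|^3<\mu<\lambda^2$, the value $1$ arises only from the linear changes $G_1,G_2$. So the three-body directions are not of this trivial kind. They belong to $I_2$, which explains why in-phase stability indices do not detect them.

We now turn to those stability indices. Let $\tilde s$ lie on a small local stable manifold of $s$. By (iii), $\tilde s^{(k)}=\R^k\tilde s$ converges to $s$ as $O(4^{-k})$. Let $\tilde A^{(k)}$ be its action. The fixed point of $\tilde s^{(n)}$ gives, by repeated insertion of midpoints, an in-phase orbit $x_t$ of period $2^n$.

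We consider transverse perturbations of this orbit that are governed by a $\sigma$-invariant field $J=J_{11}\xi^2+2J_{12}\xi\eta+J_{22}\eta^2$ through
\begin{equation}
J_{12}(x_{t-1},x_t)\xi_{t-1}+[J_{22}(x_{t-1},x_t)+J_{11}(x_t,x_{t+1})]\xi_t+J_{12}(x_t,x_{t+1})\xi_{t+1}=0 . \label{jac}
\end{equation}
We assume that $J=J(c)\in\B_2$ is real and analytic in a coupling parameter $c$, with $J(0)=D^2\tilde A^{(0)}$. For the maps (\ref{henon}) the transverse equation has this form, with $J(c)-J(0)=G(x)\xi^2+G(y)\eta^2$. Here $G(x)=\partial_2g(x,x)$ is the reduced coupling function of Ref.~\cite{Kim}. The same holds for each spatial Fourier mode of the lattices of Ref.~\cite{Kim2}, and the form (\ref{jac}) is preserved by preliminary doublings.

Let $\rho_n(c)$ be the trace of the monodromy matrix of Eq.~(\ref{jac}). It is the second stability index of Ref.~\cite{Kim}. As $n\to\infty$, $\rho_n(0)$ tends to a critical value $\rho^*$.

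\medskip\noindent\textbf{Theorem 2.} \emph{Let $\Gamma=|\delta_2|/4$, so that $1<\Gamma<1.12$. There is a real analytic function $\Phi(\tau_1,\tau_2)=\tau_1+\tau_2+O(|\tau|^2)$, independent of $\tilde s$ and $J$, such that}
\begin{equation}
\rho_n(c)=\rho_n(0)+\Phi(cD_1\delta_2^n,\,cD_2\delta_3^n)+O(|c|\Gamma^n) \label{scal}
\end{equation}
\emph{uniformly for $|c\,\delta_2^n|$ sufficiently small. The amplitudes $D_1,D_2$ are linearly independent continuous linear functionals of $J'(0)$. In particular the slope $S_n=\rho_n'(0)$ satisfies}
\begin{equation}
S_n=D_1\delta_2^n+D_2\delta_3^n+O(\Gamma^n). \label{slope}
\end{equation}
\emph{If $D_1\ne0$ and $\bar\rho\ne\rho^*$ is close to $\rho^*$, then for large $n$ the equation $\rho_n(c)=\bar\rho$ has a unique solution with $|c\,\delta_2^n|$ small. It satisfies}
\begin{equation}
c_n=C_1\delta_2^{-n}+C_2\,(\delta_2^2/\delta_3)^{-n}+O(|4\delta_2|^{-n}), \label{par}
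\end{equation}
\emph{where $C_1\ne0$, and $C_2\ne0$ if and only if $D_2\ne0$.}

\noindent\emph{Proof.} Eliminating every second variable from Eq.~(\ref{jac}) preserves the trace of the monodromy matrix. It replaces $J$ by
\begin{equation}
(\lambda\mu)^{-1}\mathop{\rm crit}_{Z}\,[J(\phi_0)(\lambda\xi,Z)+J(\phi_1)(\lambda\eta,Z)], \label{dec}
\end{equation}
where crit denotes the critical value in $Z$. At step $k$ the scalings and midpoint are those of $\tilde s^{(k)}$.

The function $s_2\circ\phi_0+s_2\circ\phi_1=-\kappa\,(s_1\circ\phi_1)/V$ is invertible in our algebra. So the midpoint depends analytically on the generating function, and the map (\ref{dec}) is analytic near $D^2A$. It sends $D^2\tilde A^{(k)}$ to $D^2\tilde A^{(k+1)}$. Let $Y_k$ be the $k$th iterate of $J$ minus $D^2\tilde A^{(k)}$. Then
\[
Y_{k+1}=L_kY_k+F_k(Y_k),
\]
where $F_k$ is analytic and of second order. Moreover $L_k-L$ and $F_k-F$ are $O(4^{-k})$ on a fixed ball, where $L+F$ is the corresponding map for $s$. The linear part of that map is indeed $L$, because the critical $Z$ for $D^2A$ is $dz$. After $n$ steps the orbit is a fixed point, at which $\rho_n=-(J_{11}+J_{22})/J_{12}$.

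\emph{Both eigenvectors change the index.} The polynomial $P(x,x)$ exceeds $0.016$ at $x=0.57$ and is below $-0.016$ at $x=0.585$. So the fixed point $x_*$ of $s$ lies between these values. There $-1.247<s_2<-1.211$ and $-0.972<s_1<-0.961$. Hence $\rho^*=-2s_2/s_1\in(-2.60,-2.49)$.

The variation of the index along $Q=a_1\xi^2+a_2\xi\eta+a_3\eta^2$ is $-\vartheta(Q)/s_1$, where
\[
\vartheta(Q)=(a_1+a_3+\rho^*a_2/2)(x_*,x_*).
\]
We have $\vartheta(H)=0$, $-6.4<\vartheta(f_+)<-5.9$ and $1.79<\vartheta(f_-)<1.82$. On all other unit basis vectors $|\vartheta|<1.7$.

Write the eigenvector of $\pi L$ for $\delta_3$ as $f_++Q'$, with $c_+(Q')=0$. The other components of the eigenvalue equation, with Eqs.~(\ref{E}) and (\ref{radii}), give $\tn{Q'}\le2.09/(1.71-0.91)<2.62$. The same estimate shows that the $f_+$ component of the eigenvector cannot vanish. The $f_-$ component of the equation, with Eq.~(\ref{rows}), gives
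\[
|c_-(Q')|\le(0.07+0.103\times2.62)/6.09<0.06 .
\]
Hence $|\vartheta(Q')|<1.7\times2.62+1.82\times0.06<4.6<|\vartheta(f_+)|$.

Likewise the eigenvector for $\delta_2$ is $f_-+Q'$ with $\tn{Q'}\le0.35/3.44<0.11$. Then $|\vartheta(Q')|<2.6\times0.11<\vartheta(f_-)$. We may therefore normalize the eigenvectors $Q_2,Q_3$ of $L$ so that each changes the index at unit rate.

\emph{The function $\Phi$.} The products $\delta_2^j\delta_3^k$ with $j+k\ge2$ exceed $\delta_3$ in modulus, and the negative ones exceed $|\delta_2|$ in modulus. So the resolvents of $L$ at these points exist and are uniformly bounded. Poincar\'e's construction then gives an analytic $\Psi(\tau)=\tau_1Q_2+\tau_2Q_3+\psi(\tau)$, with $\psi=O(|\tau|^2)$ and
\[
(L+F)\Psi(\tau_1,\tau_2)=\Psi(\delta_2\tau_1,\delta_3\tau_2).
\]
Indeed, applying the resolvents coefficientwise turns this equation into a contraction for $\psi$, on absolutely convergent series of small radius. Define $\Phi(\tau)$ as the index of $D^2A+\Psi(\tau)$ at $(x_*,x_*)$, minus $\rho^*$.

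\emph{The linear recursion.} Let $q_k=L_{k-1}\cdots L_0J'(0)$. By Lemma 3 there is an equivalent norm in which $\|L\|=|\delta_2|$. Hence $q_k=O(|\delta_2|^k)$ and $(L_k-L)q_k=O(\Gamma^k)$. The powers of $L$ are bounded on the spectral complement of $Q_2$ and $Q_3$, and $1<\Gamma<\delta_3$. Variation of constants therefore gives
\[
q_k=D_1\delta_2^kQ_2+D_2\delta_3^kQ_3+O(\Gamma^k).
\]
As $\tilde s\to s$, the functionals $D_1,D_2$ tend to the spectral coordinates along $Q_2,Q_3$. So they are linearly independent.

\emph{The nonlinear recursion.} Let $\Psi_k$ and $\psi_k$ be the values of $\Psi$ and $\psi$ at $(cD_1\delta_2^k,cD_2\delta_3^k)$. Put $\epsilon_k=|c\,\delta_2^k|$ and $X_k=Y_k-cq_k-\psi_k$. Then $X_0=O(c^2)$, $Y_k-\Psi_k=X_k+O(|c|\Gamma^k)$, and
\[
X_{k+1}=L_kX_k+(L_k-L)\psi_k+F_k(Y_k)-F(\Psi_k).
\]
As long as $Y_k=O(\epsilon_k)$, this implies
\[
\|X_{k+1}\|\le\big(|\delta_2|+O(4^{-k}+\epsilon_k)\big)\|X_k\|+O(|c|\Gamma^k\epsilon_k).
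\]
The sum of $4^{-k}+\epsilon_k$ over $k\le n$ is bounded. Hence $X_k=O(|c|\Gamma^k\epsilon_k)$ for $k\le n$. This is $O(\epsilon_k^2)$, so the assumption $Y_k=O(\epsilon_k)$ persists by induction when $\epsilon_n$ is small.

Thus $Y_n=\Psi_n+O(|c|\Gamma^n)$. Using the fixed point and action of $\tilde s^{(n)}$ in place of those of $s$ changes $\rho_n(c)-\rho_n(0)$ by $O(4^{-n}\epsilon_n)=O(|c|\Gamma^n)$. This proves Eq.~(\ref{scal}), also for complex $c$. Dividing by $c$ and letting $c\to0$ gives Eq.~(\ref{slope}).

Finally put $\tau=cD_1\delta_2^n$. The equation $\rho_n(c)=\bar\rho$ becomes
\[
\Phi\big(\tau,\ \tau(D_2/D_1)(\delta_3/\delta_2)^n\big)=\bar\rho-\rho^*+O(4^{-n}).
\]
Let $\tau_*\ne0$ be the small root of $\Phi(\tau_*,0)=\bar\rho-\rho^*$. By Rouch\'e's theorem the equation has a unique small root for large $n$, which is therefore real. Equation (\ref{encl}) gives $(\delta_3/\delta_2)^2<1/4<|\delta_3/\delta_2|$. Expanding about $\tau_*$ then yields Eq.~(\ref{par}), with
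\[
C_1=\frac{\tau_*}{D_1},\qquad C_2=-\frac{\tau_*D_2}{D_1^2}\,\frac{\partial_2\Phi(\tau_*,0)}{\partial_1\Phi(\tau_*,0)} .\qquad\square
\]

Equations (\ref{slope}) and (\ref{par}) are the two-term laws fitted in Ref.~\cite{Kim}, including the second scaling factor $\delta_2^2/\delta_3$. That factor was explained there by the theory of multiple scaling \cite{MR}. Universality, which was tested there on five coupling functions, now holds for every analytic family $J(c)$. Both amplitudes are nonzero for an open dense set of $J'(0)$.

Some questions remain open. Theorem 2 applies to maps that renormalize to $s$, and we rely on the existing numerical evidence that the H\'enon map at its accumulation point is one of them. Equation (\ref{par}) is proved at the accumulation point and for $\bar\rho$ near $\rho^*$, whereas Ref.~\cite{Kim} followed parameter values at which the two indices equal $-2$ and $2$. The enclosures (\ref{encl}) are much wider than the numerical uncertainty of that work. We have not treated irreversible couplings, or decided whether the three-body couplings grow or decay at second order.

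\begin{table}[p]
\caption{The polynomial $P$. The upper block gives the coefficients of $x^iy^j$, rounded from Ref.~\cite{Gai}. The lower block gives the same polynomial in powers of $x$ and $v=y-1$.}
\label{t1}
\begin{ruledtabular}
\begin{tabular}{crrrr}
 & $1$ & $y$ & $y^2$ & $y^3$\\ \hline
$1$ & $1.000000$ & $-0.242962$ & $-0.877648$ & $-0.001468$\\
$x$ & $-1.027620$ & $0.058733$ & $-0.005630$ & $0.000563$\\
$x^2$ & $0.029366$ & $-0.005937$ & $0.000914$ & $-0.000129$\\
$x^3$ & $-0.001877$ & $0.000609$ & $-0.000133$ & $0.000025$\\ \hline
 & $1$ & $v$ & $v^2$ & $v^3$\\ \hline
$1$ & $-0.122078$ & $-2.002662$ & $-0.882052$ & $-0.001468$\\
$x$ & $-0.973954$ & $0.049162$ & $-0.003941$ & $0.000563$\\
$x^2$ & $0.024214$ & $-0.004496$ & $0.000527$ & $-0.000129$\\
$x^3$ & $-0.001376$ & $0.000418$ & $-0.000058$ & $0.000025$
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[p]
\caption{Images $Le=b(C+h+X)$ of the monomials of degree three. All numbers are upper bounds, and $m=w+w^2$. The last column bounds $\tn{Le}/\|e\|$ on $\B_2$ (first five rows) and $\|\pi Le\|/\|e\|$ on $\B_3$ (last three rows).}
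\label{t2}
\begin{ruledtabular}
\begin{tabular}{cccclc}
$e$ & $Le$ & $|b|/\|e\|$ & $C$ & $\|X\|$ & bound\\ \hline
$v\xi^2$ & $\lambda\zeta(\xi^2+\eta^2)$ & $0.374$ & $0$ & $m+\varepsilon(1+w^2)<1.44$ & $0.78$\\
$x\xi\eta$ & $\lambda\theta(x\xi+y\eta)$ & $0.374$ & $\theta_0\eta$ & $m+\varepsilon(1+m)<1.59$ & $0.67$\\
$v\xi\eta$ & $\mu\zeta\theta\theta_0$ & $0.139$ & $0$ & $3m+0.805(1+w)<4.68$ & $0.74$\\
$x\eta^2$ & $\mu(x+y)\theta^2$ & $0.139$ & $\theta_0^2$ & $3m+0.805(2+w)<5.49$ & $0.90$\\
$v\eta^2$ & $(2\mu/\kappa)\zeta\theta^2$ & $0.103$ & $0$ & $3m+2.151<5.49$ & $0.64$\\ \hline
$\xi^2\eta$ & $\lambda\theta(\xi^2+\eta^2)$ & $0.374$ & $0$ & $m+\varepsilon(1+w^2)<1.44$ & $0.73$\\
$\xi\eta^2$ & $\mu\theta^2\theta_0$ & $0.139$ & $0$ & $3m+0.805(1+w)<4.68$ & $0.73$\\
$\eta^3$ & $(2\mu/\kappa)\theta^3$ & $0.103$ & $0$ & $3m+2.151<5.49$ & $0.62$
\end{tabular}
\end{ruledtabular}
\end{table}

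\begin{table}[p]
\caption{Contributions of nonconstant monomials to $c_\pm$. The last two columns bound $|c_\pm(Le)|/\|e\|$. Here $\theta_o=U_0\xi+\eta$ and $\delta_{ij}$ is the Kronecker symbol. We use $0<c_+(\theta_o\eta)=-c_-(\theta_o\eta)<0.084$, $0<c_+(\theta_o^2)<0.3$ and $0<c_-(\theta_o^2)<0.71$. For $x\xi\eta$ and $x\eta^2$ the two contributions to $c_+$ have opposite signs.}
\label{t3}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$e$ & $(Le)(o)$ & $\chi(Le)$ & $c_+$ & $c_-$\\ \hline
$x^i\xi^2$, $i\ge2$ & $\kappa\lambda^i\eta^2$ & $0$ & $0.021$ & $0.021$\\
$v\xi^2$ & $0$ & $\lambda U_0$ & $0.038$ & $0.011$\\
$x^i\xi\eta$, $i\ge1$ & $\lambda^i\theta_o\eta$ & $\delta_{i1}\lambda U_0$ & $0.038$ & $0.042$\\
$v\xi\eta$ & $0$ & $\mu U_0^2$ & $0.014$ & $0.004$\\
$x^i\eta^2$, $i\ge1$ & $\lambda^i\theta_o^2/\kappa$ & $\lambda^i(2U_0U_1+\delta_{i1}U_0^2)/\kappa$ & $0.042$ & $0.103$\\
$x^iv\eta^2$, $i\ge0$ & $0$ & $(1+\delta_{i0})\lambda^i\mu U_0^3/\kappa$ & $0.011$ & $0.003$
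\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
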